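# Rolling hulls: a short proof that QLE(8/3,0) defines a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheffield proved that the time QLE(8/3,0) takes to travel between typical points of a $\sqrt{8/3}$-quantum sphere is determined by the sphere, is symmetric, and satisfies the strict triangle inequality. We give a shorter proof. An area identity shows that two explorations stopped at contact cut the sphere into pieces with a symmetric law. Rolling one hull slightly along the other then exchanges the roles of the two explorations. All cutting and gluing is done before passing to the limit.

## 1. Introduction

### 1.1 The theorem

Let $\mathsf M$ be the infinite measure on doubly marked $\sqrt{8/3}$-quantum spheres $(S,x,y)$ of [DMS21, MS19]. Given $S$, the points $x,y$ are independent samples from the area measure $\mu$.

Fix $\delta\in(0,\infty]$. The *$\delta$-exploration from $x$ to $y$* starts as a whole-plane SLE$_6$ from $x$ to $y$, parametrized by quantum natural time. At each multiple of $\delta$ its tip is resampled from quantum length on the boundary of the unexplored component containing $y$. It then continues from the new tip as an independent radial SLE$_6$. Thus $\delta=\infty$ gives ordinary SLE$_6$.

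Let $T$ be its duration. For $p<T$, call the unexplored component containing $y$ the *exterior*, and its complement the *hull* $A_p$. Let $X_p$ be the boundary length of the exterior. The regions cut off from $y$ are called *bubbles*. Define the *distance time* and its total by
$$s(p)=\int_0^p\frac{dr}{X_r},\qquad D^\delta(x,y)=s(T).$$

**Theorem.** *There is a measurable function $d(x,y)=d(S,x,y)\in(0,\infty)$ with the following properties.*

1. *Under $\mathsf M$ conditioned on $\mu(S)\in[m_1,m_2]$, for any $0<m_1<m_2<\infty$, we have $D^\delta(x,y)\to d(x,y)$ in probability as $\delta\to0$.*
2. *Almost everywhere, $d(x,y)=d(y,x)$.*
3. *If $z$ is a third independent sample from $\mu$, then $d(x,y)<d(x,z)+d(z,y)$ almost everywhere.*

This contains [MS20, Theorem 1.1]. In [MS20, Section 6], QLE(8/3,0) is constructed under $\mathsf M$ as a subsequential limit in law of $\delta$-explorations, jointly with the surface and the ordered bubbles. The process $X$ is read off the limiting bubbles, and $d_{\mathcal Q}(x,y)=\int dp/X_p$. The law of the bubbles does not depend on $\delta$ (Lemma 2), so by Lusin's theorem this measurable functional converges with them. Hence $(S,x,y,d_{\mathcal Q})$ is a subsequential limit in law of $(S,x,y,D^\delta)$. This construction, which is needed to state their theorem, is all that we take from [MS20]. Part 1 now gives $d_{\mathcal Q}=d$ for every choice of subsequence.

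Multiplying area by $\lambda$ multiplies natural time by $\lambda^{3/4}$ and distance time by $\lambda^{1/4}$. By part 1, $d$ is homogeneous of degree $1/4$ in the area. The conclusions therefore transfer by scaling to the unit-area sphere, and to the grand canonical spheres with any number of marked points. Applying them to all pairs and triples of an i.i.d. sequence $(x_n)$ gives the full statement of [MS20, Theorem 1.1].

### 1.2 Previous work and what is new

The only earlier proof we know is the original one [MS20, Sections 5, 7 and 8]. The sequel [MS21] builds on it. Gwynne and Miller [GM21] construct a metric for every $\gamma\in(0,2)$ by other means, but their identification of it with $d_{\mathcal Q}$ uses the Miller–Sheffield theorem. Ang and Mithal [AM26] construct natural-time QLE for other parameters, as a subsequential limit.

What is new here is the proof. We keep the plan of [MS20], which is credited there to work of Sheffield, Watson and Wu. One grows from both points until contact, and shows that it does not matter which side was stopped at a uniform time. We replace the three technical parts of that plan.

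- **The law of the pieces at contact.** In [MS20, Section 5], symmetry comes from conditioning on approximate cut times and blowing up to a quantum wedge. This uses imaginary geometry and the reversibility of whole-plane SLE$_6$ and SLE$_6(2;2)$. We use a last-exit decomposition of radial SLE$_6$, and compute the law from additivity of area (Section 3).
- **The asymmetry of the tips.** In [MS20, Section 7.2], extra SLE segments are grown to repair boundary lengths. The limiting hulls are then shown to touch at one point and to admit welding. We use one exact measure-preserving move, rolling, and never weld a limiting hull (Section 4).
- **Conditional independence in the limit.** The free-field Radon–Nikodym argument of [MS20, Section 7.1] is replaced by taking two limits in succession (Section 5).

Two further ideas come from [MS20]. One is that the region between the hulls is nearly an SLE$_6$ bubble. The other is the martingale argument of their Section 8, which we shorten by predictable stopping. The strict triangle inequality follows directly from locality.

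The surfaces of Lemma 4 are closely related to those studied in [CFSX25], and the law (3.1) has a Brownian-disk counterpart in [LM25]. We use neither paper.

## 2. Preliminaries

### 2.1 Conventions

Embed $S$ in the Riemann sphere $\hat{\mathbb C}$ by sending three further independent $\mu$-samples to $0,1,\infty$. Write $\omega=(\mu,x,y)$. The measure $\mu$ determines the field [BSS23]. Distances and diameters in $\hat{\mathbb C}$ are spherical, while lengths and areas are quantum. Boundaries of domains are understood as prime ends.

Let $\mathrm{QD}_\ell$ be the law of the quantum disk of boundary length $\ell$, rooted at a uniform boundary point. Let $\mathrm{QD}^\bullet_\ell$ be its area-weighted version, with a marked point sampled from area. Both laws are invariant under shifting the root by a given length.

Boldface denotes a piece of the sphere viewed as a quantum surface. In particular, $\mathbf A_p$ is the hull decorated with the path so far, the earlier hulls, and the length parametrizations of all their boundaries from their tips. It is taken modulo homeomorphisms that are conformal in the interior and respect the field and decorations. As usual, these beaded surfaces are random elements of a standard Borel space; see [DMS21] and [GM18, Section 2.3]. At a resampling time, "tip" means the new tip.

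The *profile* of the hull is $\hat X_p=(X_r,\mu(A_r))_{r\le p}$.

### 2.2 Results used

None of the following involves resampling, a pair of explorations, or the metric.

**(A) Locality** [LSW01, Section 4; La05, Chapter 6]. Until it leaves a subdomain or separates two possible targets, SLE$_6$ does not depend on the ambient domain or on the choice of target. This holds for the chordal, radial and whole-plane versions. Length and natural time are local functions of the field and curve, and boundary lengths agree on shared arcs [DMS21]. So an exploration stopped on leaving a subdomain that omits its target can be sampled from that subdomain alone, viewed as a quantum surface.

**(B) SLE$_6$ on the sphere** [MS19, Theorems 1.2 and 1.4, and Section 6]. Let $\delta=\infty$. The time reversal of $X$ is an Itô excursion of a spectrally positive $3/2$-stable process. Given $X$, the bubbles are independent quantum disks whose lengths are the jumps of $X$, and they carry all the area. For fixed $p$, on $\{p<T\}$ and given $\mathbf A_p$, the exterior with $y$ and the tip has law $\mathrm{QD}^\bullet_{X_p}$.

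We also use two standard facts about this excursion, which follow from scaling and the Lamperti transform. Its occupation measure is $c\,a^{-1/2}da$. The integral $D=\int dp/X_p$ lies in $(0,\infty)$ and satisfies $\mathsf M(D>s)=c's^{-2}$.

**(C) Chordal SLE$_6$ on a disk** [GM18, Theorem 1.1]. Run an independent chordal SLE$_6$ on a doubly marked quantum disk for a fixed natural time. Given the left and right boundary length processes so far, the bubbles and the unexplored region are independent quantum disks of the indicated lengths. This extends to stopping times by approximation from above.

**(D) Areas.** The area under $\mathrm{QD}_1$ has an inverse gamma law of shape $3/2$ [AG21, Theorem 1.2]. Hence, with $\theta$ a fixed constant times $\sqrt\lambda$,
$$\mathrm{QD}_\ell[e^{-\lambda\,\mathrm{area}}]=(1+\theta\ell)e^{-\theta\ell},\qquad \mathrm{QD}^\bullet_\ell[e^{-\lambda\,\mathrm{area}}]=e^{-\theta\ell}.\tag{2.1}$$

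The standard moment bounds for the area measure (see [DS11]) and Borel–Cantelli give a finite random $C$ such that:

- in a quantum disk uniformized to $\mathbb D$, each ball $B(z,(1-|z|)/2)$ has area at most $C(1-|z|)^{1/C}$;
- in a quantum sphere, each ball of radius $r\le1$ has area at least $r^C/C$.

Area and length measures have full support and no atoms.

**(E) Removability** [JS00]. The boundary of a Hölder domain is removable for continuous $W^{1,2}$ functions. This property is local. So a continuous injection of an open set that is conformal off such a boundary is conformal.

**(F) Radial percolation exploration** [Ji17, Section 3 and Theorems 1–3]. In a honeycomb approximation of $\mathbb D$, give each self-avoiding path from a boundary point to the centre the weight $2^{-l}$, where $l$ counts the hexagons of the domain adjacent to the path. This is a probability measure, and it converges to radial SLE$_6$. The reversed path, stopped on first reaching the boundary, converges to stopped whole-plane SLE$_6$. On first reaching the boundary, away from its target, the reversed path turns left or right by an independent fair coin.

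### 2.3 Two consequences

The first lemma follows the idea of [MS16, Theorem 8.1].

**Lemma 1.** *Suppose that a subdomain of a quantum sphere is a quantum disk, and let $\phi$ uniformize it. Then $\phi$ is Hölder continuous up to $\partial\mathbb D$. Its modulus of continuity on $\partial\mathbb D$ depends only on the two constants in* (D).

*Proof.* Write $\phi^\#$ for the spherical derivative. By Koebe's theorem, the image of $B(z,(1-|z|)/2)$ contains a ball of radius $c\min\{1,(1-|z|)\phi^\#(z)\}$. Comparing areas gives
$$(1-|z|)\phi^\#(z)\le C'(1-|z|)^{1/C'}\quad\text{whenever } 1-|z|<1/C',$$
where $C'$ depends only on the two constants. Integrate this bound. ∎

Given $\omega$, let $A$ be a $\delta$-exploration from $x$ to $y$, and let $B$ be an independent $\bar\delta$-exploration from $y$ to $x$. Write $Y_q$, $\hat Y_q$, $\bar T$ and $\bar D$ for the quantities attached to $B$.

**Lemma 2.**

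(a) *The joint law of $X$ and the ordered bubbles does not depend on $\delta$.*

(b) *For fixed $p$, on $\{p<T\}$ and given $\mathbf A_p$, the exterior has law $\mathrm{QD}^\bullet_{X_p}$.*

(c) *Fix $p,q>0$. On $\{A_p\cap B_q=\emptyset\}$, let $\mathbf R$ be the annulus between the hulls, marked by their tips. The law of $(\hat X_p,\hat Y_q,\mathbf R)$ on this event depends on neither $\delta$ nor $\bar\delta$.*

*Proof.* For (a) and (b), induct over the resampling times. Resampling shifts the root of the exterior by an independent uniform length, which preserves (b). Given the hull at that time, the next piece, its bubbles and the new exterior therefore have the same law as for uninterrupted SLE$_6$.

By (B), the new exterior is independent of the old hull and the new piece, given its length. The old hull and the new piece determine the new hull, because their seam is removable by Lemma 1 and (E). This completes the induction.

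For (c), locality lets us obtain the event and the triple by running $B$ in the exterior of $A_p$. The joint law of that exterior and $\hat X_p$ does not depend on $\delta$. Exchanging $A$ and $B$ removes the dependence on $\bar\delta$. ∎

Under the measure $\mathbf 1_{\{p<T\}}dp\,d\mathsf M$, let $\mathsf H^\delta_a$ be the conditional law of $\mathbf A_p$ given $X_p=a$. Let $\mathsf L_a$ be the law of its profile.

By (a) and the Markov property of the excursion, a profile with law $\mathsf L_a$, read backwards, is the stable process started at $a$ and stopped at $0$. An independent disk area is attached to each jump. In particular, $\mathsf L_a$ does not depend on $\delta$, and by scaling it is weakly continuous in $a$.

## 3. The pieces at contact

### 3.1 The middle region is a quantum disk

Let $\eta$ be a radial SLE$_6$ in $\mathbb D$ from $z\in\partial\mathbb D$ to $0$. Let $\sigma$ be its last visit to the circle, let $w=\eta(\sigma)$, and let $\beta$ be the reversal of $\eta|_{[\sigma,\infty]}$. Let $\Theta\in(-2\pi,2\pi)$ be the change of argument along $\eta[0,\sigma]$, so that $w=ze^{i\Theta}$.

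**Lemma 3.** *The curve $\beta$ is a whole-plane SLE$_6$ stopped at the circle. The sign of $\Theta$ is a fair coin independent of $\beta$. There are constants $C,c>0$ such that, on $\{\Theta>0\}$,*
$$P(\operatorname{diam}\eta[0,\sigma]>r\mid\beta,\Theta)\le C(\Theta/r)^c .$$

*Proof.* The first assertion is [Ji17, Theorem 3]. For the others, work on the lattice as in (F). Condition on the reversed path $\beta$ up to its first boundary visit, and on its turn there.

The rest of the path has weight $2^{-l'}$, where $l'$ counts its adjacent hexagons that are not adjacent to $\beta$. So it is the percolation interface from $z$ to $w$ with the following boundary conditions. One arc of the circle between $z$ and $w$ is black. The other arc and the hexagons along $\beta$ are white. The fair turn decides which arc is black.

The interface is homotopic to the black arc in the punctured disk, so the turn is the sign of $\Theta$. Suppose $\Theta>0$. Any white path that surrounds the black arc and joins the circle on its two sides confines the interface. The forced white hexagons only help to produce such a path. The Russo–Seymour–Welsh estimates, applied in dyadic annuli about $z$, give the stated bound.

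The limit of the lattice $\beta$ touches the circle only at its endpoint. Hence the lattice splitting point converges to the last visit of $\eta$. Since $\Theta\ne0$ almost surely, both assertions pass to the limit. ∎

**Lemma 4.** *Embed a sample of $\mathrm{QD}^\bullet_a$ in $\mathbb D$ with its marked point at $0$. Let $\beta$ be an independent whole-plane SLE$_6$ from $0$, stopped on hitting the circle at $w$. Let $Q$ be the component of $\mathbb D\setminus\beta$ adjacent to the circle, rooted at the copy of $w$ where the counterclockwise circle begins. Given its boundary length $\ell$, the surface $\mathbf Q$ has law $\mathrm{QD}_\ell$.*

*Proof.* Let $z$ be the root of the disk, and realize $\beta$ through a radial SLE$_6$ $\eta$ from $z$. By Lemma 3, the pair $(\mu,z)$, the curve $\beta$ and the sign of $\Theta$ are independent.

Let $E_\varepsilon$ be the event that $\Theta>0$ and the counterclockwise arc from $z$ to $w$ has length less than $\varepsilon$. Since $z$ is uniform,
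$$P(E_\varepsilon\mid\mu,\beta)=\varepsilon/(2a).$$
So conditioning on $E_\varepsilon$ does not change the law of $(\mu,\beta)$. Under this conditioning $\Theta\to0$ as $\varepsilon\to0$, and Lemma 3 gives $\operatorname{diam}\eta[0,\sigma]\to0$ in probability.

Let $z'$ be the boundary point at length $a/2$ from $z$, and let $J$ be the arc of length $2a/3$ centred at $z'$. Let $\rho$ be the time at which $\eta$ separates $0$ from $z'$. The event
$$F_\varepsilon=E_\varepsilon\cap\{\sigma<\rho\}\cap\{\eta\cap J=\emptyset\}$$
has conditional probability tending to one given $E_\varepsilon$.

Until time $\rho$, the curve $\eta$ is a chordal SLE$_6$ towards $z'$. In these terms $F_\varepsilon$ says that $\rho$ is not a boundary visit, that $J$ has not been visited, and that the last boundary visit was within length $\varepsilon$ counterclockwise of $z$. Boundary visits correspond to running minima of the left and right length processes. So those processes up to time $\rho$ determine $F_\varepsilon$.

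Let $Q^*$ be the unexplored region of the chordal curve at time $\rho$, rooted at $z'$. Under $\mathrm{QD}^\bullet_a$, the time $\rho$ is obtained by summing over the jump times of the length processes under $\mathrm{QD}_a$, each weighted by the area of its bubble. By (C), that area is conditionally independent of the unexplored region. Hence, given $F_\varepsilon$, the law of $\mathbf Q^*$ is a mixture of the laws $\mathrm{QD}_\ell$ with $\ell\ge2a/3$.

On $F_\varepsilon$, the domain $Q^*$ is the component of $Q\setminus\eta[0,\sigma]$ adjacent to $z'$. It therefore converges to $Q$ in the Carathéodory sense. Uniformize it using $z'$ and the two points at length $a/4$ from $z'$. The uniformizing maps converge, by Carathéodory's theorem and reflection across the circle. So the pulled-back fields converge as distributions.

The laws $\mathrm{QD}_\ell$, uniformized in this way, are continuous in $\ell$ by scaling. The mixing measures are tight because $\mu(Q^*)\le\mu(\mathbb D)$. Thus $Q$, rooted at length $a/2$ from $w$, is also a mixture of the laws $\mathrm{QD}_\ell$. Finally, shift the root by $a/2$. ∎

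### 3.2 The two contact measures

Define two measures on $(\omega,A,B,p,q)$.

- Under $\mathsf m_1$, sample $(\omega,A,B)$ from $\mathsf M$ and $p$ from $\mathbf 1_{\{p<T\}}dp/X_p$. Let $q$ be the first time $B$ meets $A_p$.
- Under $\mathsf m_2$, sample $q$ from $\mathbf 1_{\{q<\bar T\}}dq/Y_q$ instead. Let $p$ be the first time $A$ meets $B_q$.

In either case the hulls meet at a single point $w$, the tip of the exploration that made the contact. The complement $Q$ of their union is simply connected.

Put $a=X_p$ and $b=Y_q$. Parametrize $\partial Q$ counterclockwise by length, so that $[0,a]$ runs along $A_p$ and $[a,a+b]$ runs along $B_q$. Root $\mathbf Q$ at $0$. Under $\mathsf m_1$, let $u\in[0,a]$ be the position of the tip of $A_p$. Under $\mathsf m_2$, let $a+b-v$, with $v\in[0,b]$, be the position of the tip of $B_q$.

**Proposition 5.** *Under both $\mathsf m_1$ and $\mathsf m_2$, the pair $(a,b)$ has density $c(a+b)^{-5/2}$, with the same constant $c$. Given $(a,b)$, the pieces $\mathbf A_p$, $\mathbf Q$, $\mathbf B_q$ are independent, with laws $\mathsf H^\delta_a$, $\mathrm{QD}_{a+b}$, $\mathsf H^{\bar\delta}_b$. Given the pieces, $u$ is uniform on $[0,a]$ under $\mathsf m_1$, and $v$ is uniform on $[0,b]$ under $\mathsf m_2$.*

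*Proof.* By exchanging $x$ and $y$, it suffices to treat $\mathsf m_1$. In Steps 1–3 we fix $p$ and work on $\{p<T\}$.

*Step 1: the first hull.* Given $\mathbf A_p$, we obtain $(\mathbf Q,\mathbf B_q)$ by running $B$ in a sample of $\mathrm{QD}^\bullet_a$, by Lemma 2(b) and locality. The root of that disk is uniform and plays no part in the run. Hence $\mathbf A_p$, $u$ and $(\mathbf Q,\mathbf B_q)$ are independent given $a$, and $u$ is uniform.

*Step 2: the law of $(a,\mathbf Q,\hat Y_q)$ does not depend on $\bar\delta$.* Consider the event $\{k\bar\delta<q\le(k+1)\bar\delta\}$. If $k=0$, the exploration $B$ has not been resampled. If $k\ge1$, we obtain the event and $(a,\mathbf Q,\hat Y_q)$ from the triple of Lemma 2(c) at times $(p,k\bar\delta)$, by running an SLE$_6$ in the annulus from the tip of $B$. The same recipe applies when $B$ is never resampled, and the triple then has the same law. Sum over $k$.

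In particular, Lemma 4 shows that $\mathbf Q$ has law $\mathrm{QD}_{a+b}$ given $(a,b)$.

*Step 3: the second hull.* We first show that $\hat Y_q$ has law $\mathsf L_b$ given $(a,\mathbf Q)$. By Step 2 we may take $\bar\delta=\infty$.

Under $dr\,d\mathsf M$, condition on the exterior of $B_r$, decorated with the continuation of $B$ and with $A$ stopped on exit. The profile $\hat Y_r$ then has law $\mathsf L_{Y_r}$. The conditioning determines the event $\{q-\varepsilon<r<q\}$, and on that event it determines $(a,\mathbf Q)$. So for bounded continuous $f$ and bounded $g$,
$$\mathsf M\Big[g(a,\mathbf Q)\,\frac1\varepsilon\int_{(q-\varepsilon)^+}^q\big(f(\hat Y_r)-\mathsf L_{Y_r}[f]\big)\,dr\Big]=0 .$$
No bubble is closed at time $q$, because the tip is then at a previously unvisited point. Letting $\varepsilon\to0$ proves the claim.

Now let $\bar\delta$ be arbitrary. For rational $r$, let $\pi_r$ be the conditional law of $\mathbf B_r$ given $\hat Y_r$. On $\{r<q\}$, the variables $(a,\mathbf Q,\hat Y_q)$ are generated from $\hat Y_r$ and the exterior of $B_r$. By Lemma 2(b), the conditional law of $\mathbf B_r$ given these variables is still $\pi_r$.

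For the same reason, $\pi_r$ is the conditional law of $\mathbf B_r$ given the whole profile under $\mathsf H^{\bar\delta}_b$. In both settings the hulls $\mathbf B_r$ with $r<q$ determine $\mathbf B_q$, since $B_q\setminus B_r$ shrinks to the tip. Hence $\mathbf B_q$ has law $\mathsf H^{\bar\delta}_b$ given $(a,\mathbf Q)$.

*Step 4: the lengths.* Let $Z$ be the stable process in the description of $\mathsf L_b$, and let $V$ be the accumulated area. Write $\Pi$ for the Lévy measure of $Z$, and
$$\Psi(m)=\int(e^{-m\ell}-1+m\ell)\,\Pi(d\ell)=c\,m^{3/2}.$$
By (2.1), the Laplace exponent of the Lévy process $\theta Z/2+\lambda V$, evaluated at $1$, is
$$\int\Big((1+\theta\ell)e^{-3\theta\ell/2}-1+\tfrac{\theta\ell}2\Big)\Pi(d\ell)=\Psi(\tfrac{3\theta}2)-\theta\,\Psi'(\tfrac{3\theta}2)=0 .$$
So $e^{-\theta Z/2-\lambda V}$ is a martingale, and it is bounded until $Z$ hits $0$. By optional stopping, the area of a hull of boundary length $b$ has Laplace transform $e^{-\theta b/2}$.

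The exterior of $A_p$ has area $\mu(Q)+\mu(B_q)$. Conditionally on $a$, Steps 2 and 3 and (2.1) therefore give
$$e^{-\theta a}=E\big[(1+\theta(a+b))\,e^{-\theta(a+b)}\,e^{-\theta b/2}\big].$$
With $m=3\theta/2$, this reads
$$E\Big[\frac{1-e^{-mb}}m\Big]=\frac23\,E\big[(a+b)e^{-mb}\big].$$
Inverting Laplace transforms gives $P(b>r)\,dr=\frac23(a+r)\,P(b\in dr)$. Hence
$$P(b\in dr\mid a)=\tfrac32\,a^{3/2}(a+r)^{-5/2}\,dr.\tag{3.1}$$
By the occupation formula in (B), $a$ has density proportional to $a^{-3/2}$ under $\mathsf m_1$. Multiplying by (3.1) finishes the proof. ∎

## 4. Rolling

The pieces have the same law under $\mathsf m_1$ and $\mathsf m_2$, but they are glued differently. The contact point is the tip of $B$ under $\mathsf m_1$ and the tip of $A$ under $\mathsf m_2$. We now show that this difference disappears as $\delta,\bar\delta\to0$.

From now on, $\mathbb P$ is $\mathsf M$ conditioned on $\mu(S)\in[m_1,m_2]$, and $\mathsf m_1,\mathsf m_2$ are built from $\mathbb P$. In Proposition 5, this only restricts the sum of the three areas. Both measures have total mass $\mathbb E[D]<\infty$, and the law of $D=D^\delta(x,y)$ does not depend on $\delta$.

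A *growth* is an increasing right-continuous family $(G_s)_{s\ge0}$ of nonempty compact subsets of $\hat{\mathbb C}$. Give growths the metric $\int_0^\infty e^{-s}d_H(G_s,G'_s)\,ds$, where $d_H$ is Hausdorff distance. A growth has at most countably many discontinuities, and convergence means convergence at the continuity times of the limit. Helly's diagonal argument shows that the space of growths is compact.

Let $G^{<s}$ be the growth that equals $G$ before time $s$ and equals $\hat{\mathbb C}$ from time $s$ on. The map $(G,s)\mapsto G^{<s}$ is continuous. Let $G_{s-}$ be the closure of $\bigcup_{r<s}G_r$.

Let $\Gamma,\bar\Gamma$ be $A,B$ in distance time, set equal to $\hat{\mathbb C}$ from times $D,\bar D$ on. Let $s,t$ be the distance times corresponding to $p,q$, and put
$$\Xi=(\omega,\,s,\,t,\,\Gamma^{<s},\,\bar\Gamma^{<t},\,w).$$
We use the Prokhorov metric for $\mu$. Under $\mathsf m_1$, the time $s$ is distributed as Lebesgue measure on $[0,D]$.

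**Proposition 6.** *For every bounded Lipschitz function $\Phi$,*
$$\mathsf m_1[\Phi(\Xi)]-\mathsf m_2[\Phi(\Xi)]\to0\qquad\text{as }(\delta,\bar\delta)\to(0,0).$$

*Proof.* For $\varepsilon>0$, put
$$\mathsf m_1^\varepsilon=\frac a\varepsilon\,\mathbf 1_{\{u<\varepsilon<a\wedge b\}}\,\mathsf m_1,\qquad \mathsf m_2^\varepsilon=\frac b\varepsilon\,\mathbf 1_{\{v<\varepsilon<a\wedge b\}}\,\mathsf m_2 .$$

*Step 1: the free tip may be placed next to the contact point.* We claim that, for fixed $\varepsilon$ and $i=1,2$,
$$\mathsf m_i^\varepsilon[\Phi]-\mathsf m_i[\Phi;\,a\wedge b>\varepsilon]\to0 .\tag{4.1}$$
The proof also covers bounded measurable functions $\Phi$ of $\omega$ alone.

Take $i=1$ and set $g=\mathbf 1_{\{a\wedge b>\varepsilon\}}(\varepsilon^{-1}\mathbf 1_{\{u<\varepsilon\}}-a^{-1})$. A subscript $p$ will denote evaluation at the contact of $B$ with $A_p$. The left side of (4.1) is
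$$\int_0^\infty\mathbb E[\Phi_p\,g_p;\,p<T]\,dp .$$
Since $u$ is uniform, the integrand is bounded by $2\|\Phi\|_\infty\mathbb E[X_p^{-1};p<T]$. This bound is integrable and does not depend on $\delta$ or $\bar\delta$. So it suffices to show that the integrand tends to zero for almost every $p$.

Let $p_0=\delta\lfloor p/\delta\rfloor$. At time $p_0$ the new tip is uniform given $\omega$, $B$ and the past of $A$. These data determine $\Xi$, $a$ and $b$. Hence $\mathbb E[\Phi_{p_0}g_{p_0};p_0<T]=0$.

After time $p_0$, and until it reaches $B$'s side of $Q$, the exploration $A$ is an SLE$_6$ in $Q$ started from a uniform point of $A$'s side. Under $\mathsf M$, the conditional law of this picture given $a$ is a rescaling of one fixed law, by Steps 1 and 2 of Proposition 5. Moreover $X_{p_0}-X_p\to0$ in probability. So, with probability tending to one, $p_0<T$ implies $p<T$, and the curve run for time $p-p_0\le\delta$ stays in a vanishing neighbourhood of its starting point in the uniformization of $Q$.

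On this event, $t$, $\bar\Gamma^{<t}$, $w$ and $b$ are the same at $p$ as at $p_0$, while $s$, $\Gamma^{<s}$, $a$ and $u$ change by $o(1)$. The function $g$ is bounded and almost everywhere continuous. This proves (4.1) for $i=1$, and the case $i=2$ is the same.

*Step 2: an exact coupling.* By Proposition 5, the three pieces have the same joint law under $\mathsf m_1^\varepsilon$ and $\mathsf m_2^\varepsilon$. The offset $u$, respectively $v$, is independent of them and uniform on $(0,\varepsilon)$. Shifting the root preserves the law of $\mathbf Q$. We can therefore couple the two measures so that:

- the two configurations have the same hulls $\mathbf A_p$ and $\mathbf B_q$;
- $v=u$;
- the second middle disk is the first, rerooted at position $u$.

Parametrize $\partial A_p$ by $\alpha$, with period $a$, and $\partial B_q$ by $\beta$, with period $b$, so that they match the parametrization of $\partial Q$ in the first sphere. The tips are $\alpha(u)$ and $\beta(a+b)$. The point $r\in\mathbb R/(a+b)\mathbb Z$ of $\partial Q$ is then glued as follows.

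| | glued to $\alpha(r)$ | glued to $\beta(r)$ |
|---|---|---|
| first sphere | $r\in[0,a]$ | $r\in[a,a+b]$ |
| second sphere | $r\in[u,a+u]$ | $r\in[a+u,a+b+u]$ |

The hulls have rolled along each other, like two gears, through length $u$. The gluings differ only on $[0,u]$ and $[a,a+u]$.

Let $K=\alpha[0,u]\cup\beta[a,a+u]$ in the first sphere, and let $K'$ be the corresponding set in the second. Each sphere is the topological quotient of its three pieces by the gluing in the table. So the identity maps of the pieces define an area-preserving homeomorphism
$$\psi:\hat{\mathbb C}\setminus K\to\hat{\mathbb C}\setminus K'.$$
It is conformal off $\partial Q$. By Lemma 1 and (E), it is conformal on all of $\hat{\mathbb C}\setminus K$.

*Step 3: the two spheres are close.* Let first $\delta,\bar\delta\to0$ and then $\varepsilon\to0$. We check that the constants in Lemma 1 are tight in this limit.

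The law of $(a,\mathbf Q)$ under $\mathsf m_1^\varepsilon$ is dominated by a fixed finite measure. For any event $F$ depending only on $\omega$, (4.1) gives
$$\limsup_{\delta,\bar\delta\to0}\mathsf m_1^\varepsilon(F)\le\sup_\delta\mathbb E[D;F].$$
The right side is small when $\mathbb P(F)$ is small, because $D$ has a fixed integrable law. So both constants are tight.

The set $K$ consists of two arcs of $\partial Q$ of length less than $\varepsilon$, both containing $w$. Length has no atoms and full support, so Lemma 1 gives $\operatorname{diam}K\to0$ in measure.

Now suppose compact sets $K_n$ shrink to a point, and $\psi_n$ are conformal injections of their complements. Compose with Möbius maps so that $\psi_n$ fixes three given points other than the limit point. The family is normal, and every limit is a conformal injection of the punctured sphere fixing three points. So $\psi_n$ tends to the identity, locally uniformly away from the limit point. By injectivity, the images of points near that point, and the omitted sets $K_n'$, stay near it.

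Hence, after a Möbius map, corresponding points of our two spheres are uniformly close, in measure. Restore the embedding of Section 2.1 using three fresh $\mu$-samples on the first sphere and their $\psi$-images on the second. This preserves closeness, since the three samples are well separated outside a set of small measure.

The times $s,t$ are the same in the two configurations. Their area measures, marked points, earlier hulls and contact points are close. Thus $\mathsf m_1^\varepsilon[\Phi]-\mathsf m_2^\varepsilon[\Phi]\to0$ in the iterated limit.

Finally, $\mathsf m_i(a\wedge b\le\varepsilon)$ does not depend on $\delta,\bar\delta$ and tends to zero with $\varepsilon$. Together with (4.1), this proves the proposition. ∎

## 5. Proof of the theorem

Take any sequences $\delta_n,\bar\delta_m\to0$ along which $(\omega,\Gamma,D)$ and $(\omega,\bar\Gamma,\bar D)$ converge in law. By tightness, every sequence has such a subsequence. Since the law of $\omega$ is fixed, the convergence is stable: test functions need only be bounded and measurable in $\omega$.

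For bounded continuous $F,f,g$, conditional independence gives
$$\mathbb E\big[F(\omega)\,f(\Gamma,D)\,g(\bar\Gamma,\bar D)\big]=\mathbb E\big[F(\omega)\,\mathbb E[f\mid\omega]\,\mathbb E[g\mid\omega]\big].$$
Let $m\to\infty$ and then $n\to\infty$, using stability each time. The joint law converges to the coupling in which the two limits are conditionally independent given $\omega$. The same then holds along a diagonal sequence $(\delta_n,\bar\delta_{m(n)})$.

Realize this convergence almost surely. From now on a superscript $(n)$ marks the approximations, and unmarked symbols denote the limits. Define
$$\tau(s)=\inf\{t:\Gamma_s\cap\bar\Gamma_t\ne\emptyset\},\qquad\bar\tau(t)=\inf\{s:\Gamma_s\cap\bar\Gamma_t\ne\emptyset\}.$$

**Step 1: contact times converge.** Let $I^{(n)}(s,t)$ be the indicator that $\Gamma^{(n)}_s$ and $\bar\Gamma^{(n)}_t$ are disjoint. Under $I^{(n)}\,ds\,dt\,d\mathbb P$, consider $s$, $t$, the areas of the two hulls, and the modulus of the annulus between them. Since $ds\,dt=dp\,dq/(X_pY_q)$, Lemma 2(c) shows that their joint law does not depend on $n$.

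So, on bounded sets of times, the two areas and the modulus are bounded below outside a set of small measure, uniformly in $n$. The same holds for the diameters of the hulls, because $\mu$ has a fixed law and no atoms. By Teichmüller's modulus estimate, it then holds for the distance between the hulls.

This distance converges for almost every $(s,t)$, and we have shown that it is rarely both positive and small. Hence $I^{(n)}\to I$ in measure. Since $\tau(s)=\int I(s,t)\,dt$, we get $\tau^{(n)}\to\tau$ in measure. Likewise $\bar\tau^{(n)}\to\bar\tau$.

**Step 2: symmetry of the pasts.** Let $\mathsf n_1$ be the measure $\mathbf 1_{\{s<D\}}ds\,d\mathbb P$ with $t=\tau(s)$. Let $\mathsf n_2$ be the measure $\mathbf 1_{\{t<\bar D\}}dt\,d\mathbb P$ with $s=\bar\tau(t)$. By Step 1 and Proposition 6,
$$(\omega,s,t,\Gamma^{<s},\bar\Gamma^{<t})\ \text{ has the same law under }\mathsf n_1\text{ and }\mathsf n_2.\tag{5.1}$$
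In particular, $s,t>0$ almost everywhere under both measures.

Pass to a subsequence along which the laws including $w$ also converge. In the limit of $\mathsf m_1$ we have $w\in\Gamma_s=\Gamma_{s-}$, since almost every $s$ is a continuity time. In the limit of $\mathsf m_2$ we likewise have $w\in\bar\Gamma_{t-}$. Both statements concern only $\Xi$, which has the same law in the two limits. Hence
$$\Gamma_{s-}\cap\bar\Gamma_{t-}\neq\emptyset\quad\text{almost everywhere under }\mathsf n_1\text{ and }\mathsf n_2.\tag{5.2}$$

**Step 3: symmetry of the whole growths.** Let $f=f(\omega,\Gamma,D)$ and $g=g(\omega,\bar\Gamma,\bar D)$ be bounded and measurable. With limits taken along rationals, put
$$M_s=\limsup_{r\uparrow s}\mathbb E[f\mid\omega,\Gamma^{<r}],\qquad N_t=\limsup_{r\uparrow t}\mathbb E[g\mid\omega,\bar\Gamma^{<r}].$$
These are functions of the variables in (5.1). We claim that, for bounded measurable $h$ and $i=1,2$,
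$$\mathsf n_i[f\,g\,h(s,t)]=\mathsf n_i[M_s\,N_t\,h(s,t)].\tag{5.3}$$

Take $i=1$ and fix $s$ outside a Lebesgue null set. Almost surely $\Gamma_s=\Gamma_{s-}$, and by Step 2 the events $\{s<D\}$ and $\{\tau(s)>0\}$ agree.

Consider the filtration generated by $(\omega,\Gamma,D)$ and the past of $\bar\Gamma$. The first times at which $\bar\Gamma$ comes within distance $1/k$ of $\Gamma_s$ increase to $\tau(s)$. By (5.2), they are strictly smaller than $\tau(s)$ on $\{\tau(s)>0\}$. So $\tau(s)$ is predictable. By conditional independence, $N$ is the left limit of the martingale of $g$ in this filtration. Predictable stopping therefore lets us replace $g$ by $N_{\tau(s)}$.

After this replacement, every factor other than $f$ is a function of $(\omega,\Gamma^{<s},\bar\Gamma)$. The conditional expectation of $f$ given these variables is $M_s$. Integrating over $s$ proves (5.3) for $i=1$, and the case $i=2$ is symmetric.

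By (5.1) and (5.3), $\mathsf n_1=\mathsf n_2$ as measures on $(\omega,\Gamma,D,\bar\Gamma,\bar D,s,t)$. Hence, almost surely, the following two measures on the plane coincide:

- the image of Lebesgue measure on $[0,D]$ under $s\mapsto(s,\tau(s))$;
- the image of Lebesgue measure on $[0,\bar D]$ under $t\mapsto(\bar\tau(t),t)$.

Comparing total masses gives $D=\bar D$. For $s_0\le D$, comparing the masses of $\{s>s_0\}$ gives
$$D-s_0=\operatorname{Leb}\{t:\Gamma_{s_0}\cap\bar\Gamma_t=\emptyset\}=\tau(s_0).$$
Therefore
$$\Gamma_s\cap\bar\Gamma_t=\emptyset\quad\text{whenever } s+t<D.\tag{5.4}$$

**Step 4: parts 1 and 2.** The variables $D$ and $\bar D$ are equal, and they are conditionally independent given $\omega$. So both equal a function $d(\omega)$. It lies in $(0,\infty)$ by (B) and Lemma 2(a).

Hold the sequence $\bar\delta_m$ fixed and vary $\delta_n$. Every subsequential limit of $(\omega,D^\delta(x,y))$ is then $(\omega,d(\omega))$, with the same function $d$. By stability, $D^\delta(x,y)\to d(\omega)$ in probability. Exchanging the two sequences shows that $D^\delta(y,x)$ has the same limit.

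The conditional law of $D^\delta$ given $\omega$ does not depend on the embedding, so $d$ is a function of $(S,x,y)$. This proves parts 1 and 2.

**Step 5: part 3.** Let $z$ be a third sample from $\mu$. Let $s_n$ and $t_n$ be the times at which $\Gamma^{(n)}$ and $\bar\Gamma^{(n)}$ swallow $z$. The two hulls intersect at those times. By (5.4) and convergence at continuity times,
$$s_n+t_n\ge D^{(n)}-o(1).$$

By locality, the exploration from $x$ to $z$ can be coupled to agree with the exploration from $x$ to $y$ until $y$ and $z$ are separated. That happens at distance time $s_n$. So
$$D^{\delta_n}(x,z)=s_n+\xi_n,$$
where $\xi_n$ is the distance time that remains after the exploration towards $z$ swallows $y$. In the same way, $D^{\bar\delta_{m(n)}}(y,z)\ge t_n$.

For the exploration towards $z$, the point $y$ lies in a bubble chosen in proportion to area. Hence $\xi_n>0$ almost surely, and by Lemma 2(a) its law does not depend on $n$. Parts 1 and 2 now give
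$$d(x,z)+d(z,y)-d(x,y)\ge\xi_n-o(1)\quad\text{in probability.}$$
For every $c>0$, the probability that the left side is at most $c$ is therefore at most $\mathbb P(\xi_1\le2c)$. Letting $c\to0$ proves the strict triangle inequality. ∎
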